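# Simple transitive 2-representations with strongly regular apex: a short proof and the role of the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson, extending work of Mazorchuk and Miemietz, states that every simple transitive 2-representation of a strongly regular locally weakly fiat 2-category is equivalent to a cell 2-representation. We give a short, self-contained proof in characteristic zero, with no additional hypothesis. It uses adjunction, Nakayama's lemma and the vanishing of the trace of a commutator. The statement was made over any algebraically closed field, but we show that it is false in every positive characteristic. In characteristic $p$ our proof works whenever $p$ does not divide a certain structure constant, and this condition on the constant is optimal.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field. The main classification theorem of [Mac], Theorem 4.33, is the following statement.

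> $(\ast)$ Every simple transitive 2-representation of a strongly regular locally weakly fiat 2-category over $\Bbbk$ is equivalent to a cell 2-representation.

### Previous work

For finitely many objects, $(\ast)$ is due to Mazorchuk and Miemietz [MM5, Theorem 18], under a numerical condition which they removed in [MM6]. Macpherson extended their argument to countably many objects. That argument has five stages:

1. Develop the structure theory of abelian cell 2-representations, including Duflo involutions, self-injectivity and the numerical condition [MM1, MM6].
2. Pass to a $\mathcal J$-simple subquotient of the 2-category.
3. Prove a 2-fullness theorem, which identifies this subquotient with a 2-category $\mathscr C_{A,X}$ of projective bimodules [MM3].
4. Classify the simple transitive 2-representations of $\mathscr C_{A,X}$. This uses the Perron–Frobenius theorem in [MM5], and the coalgebra 1-morphisms of [MMMT] in [Mac].
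5. Lift the resulting equivalence to the original 2-category.

For fiat 2-categories, $\mathcal H$-cell reduction [MMMZ, MMMTZ] reduces $(\ast)$ to the case of one object and at most two indecomposable 1-morphisms. It does not settle that case. I know of no earlier proof that avoids stages 3 and 4. The finitary statement is recalled, with no restriction on the characteristic, in the 2026 survey [Mi, §2.3].

### What is new

A left cell $\mathcal L$ in a strongly regular two-sided cell contains exactly one $G$ whose right adjoint $G^*$ also lies in $\mathcal L$. Let $m_{\mathcal L}$ be the multiplicity of $G$ as a direct summand of $GG$.

**Theorem A.** *Let $\mathscr C$ be a locally weakly fiat 2-category and $\mathbf M$ a simple transitive 2-representation whose apex $\mathcal J$ is strongly regular. For every left cell $\mathcal L\subseteq\mathcal J$ the integer $m_{\mathcal L}$ is positive. If it is nonzero in $\Bbbk$, then $\mathbf M$ is equivalent to the cell 2-representation $\mathbf C_{\mathcal L}$.*

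*In particular, $(\ast)$ holds when $\operatorname{char}\Bbbk=0$.*

**Theorem B.** *Let $\operatorname{char}\Bbbk=p>0$ and let $m$ be a positive multiple of $p$. There is a strongly regular weakly fiat 2-category with one object, two indecomposable 1-morphisms $\mathbb 1$ and $G$, and $GG\cong G^{\oplus m}$, for which $(\ast)$ fails. For $m=p$ it is fiat.*

Thus I do not prove $(\ast)$ over an arbitrary field, because it is false. Theorem A proves it, exactly as stated, over every field for which it is true.

The smallest counterexample is the category of representations of $\mathbb Z/2$ in characteristic $2$, acting on vector spaces through the forgetful functor. Section 4 identifies the step of the earlier argument that fails. Section 5 shows that the cases of $\mathscr C_{A,X}$ and of cyclotomic 2-Kac–Moody algebras remain valid in every characteristic.

The proof of Theorem A uses none of the five stages. We evaluate 1-morphisms at one simple object $L$ and show that $\operatorname{Hom}(GL,L)$ is one-dimensional. By adjunction, evaluation is then full. Choosing $L$ inside a suitable object gives essential surjectivity directly from the definition of simplicity.

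### Sources of ideas

Evaluation at a simple object comes from [MM1, MM5], and the apex from [CM]. Stable ideals are used to prove projectivity statements in [MM5, KMMZ, CSZ].

The use of a derivation was suggested by Etingof and Ostrik's proof that $\operatorname{Ext}^1(\mathbb 1,\mathbb 1)=0$ in a finite tensor category of characteristic zero [EO, Theorem 2.17]. They note that $p$-groups give exceptions in characteristic $p$. The trace argument showing that derivations preserve the radical is classical. The module categories in the basic counterexample are standard, but I have not seen their conflict with $(\ast)$ pointed out.

## 2. Conventions

**2-categories.** A category is *finitary* if it is $\Bbbk$-linear, additive and idempotent complete, with finite-dimensional morphism spaces and finitely many indecomposables up to isomorphism. A 2-category $\mathscr C$ is *locally finitary* if it has countably many objects, finitary morphism categories, bilinear composition and indecomposable identity 1-morphisms.

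It is *locally weakly fiat* if it also has a weak object-preserving anti-autoequivalence $F\mapsto F^*$, with inverse $F\mapsto{}^*F$, and adjunctions ${}^*F\dashv F\dashv F^*$. The word "weakly" is dropped if $*$ is involutive, and "locally" if there are finitely many objects.

**Cells.** For indecomposable 1-morphisms, taken up to isomorphism, write $F\le_L H$ if $H$ is a summand of some $KF$. Define $\le_R$ and $\le_J$ using $FK$ and $KFK'$. The equivalence classes are the left, right and two-sided cells.

A two-sided cell is *strongly regular* if its left cells are pairwise $\le_L$-incomparable and each of them meets each of its right cells in exactly one element. The 2-category is strongly regular if all its two-sided cells are.

The adjunction identities make $F$ a summand of $FF^*F$ and $F^*$ a summand of $F^*FF^*$. So $*$ preserves each two-sided cell. It also exchanges left and right cells. Hence a left cell $\mathcal L$ in a strongly regular two-sided cell satisfies $\mathcal L\cap{}^*\mathcal L=\{G\}$ for a single $G$. All members of $\mathcal L$ have the same source $\mathtt i$, so $G\in\mathscr C(\mathtt i,\mathtt i)$.

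**2-representations.** A finitary 2-representation $\mathbf M$ is a $\Bbbk$-linear 2-functor from $\mathscr C$ to finitary categories. It is *transitive* if, for any objects $X\ne0$ and $Y$, the object $Y$ is a summand of some $KX$. Ideals of $\mathbf M$ are always required to be $\mathscr C$-stable. A nonzero transitive $\mathbf M$ is *simple transitive* if it has no nonzero proper ideal.

For a left cell $\mathcal L$, let $\mathbf N_{\mathcal L}\subseteq\mathscr C(\mathtt i,-)$ consist of the summands of all $KF$ with $F\in\mathcal L$. Any one $F\in\mathcal L$ generates it, so an ideal is proper exactly when it does not contain $\mathrm{id}_F$. Since $\operatorname{End}(F)$ is local, there is a unique maximal proper ideal. The quotient by it is the *cell 2-representation* $\mathbf C_{\mathcal L}$.

**Abelianisation.** We use the standard construction $\overline{\mathbf M}$ of [MM5, §2.7]. Each $\overline{\mathbf M}(\mathtt j)$ is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra, and $\mathscr C$ acts termwise on projective presentations. We identify $\mathbf M$ with the equivalent 2-subrepresentation of projective objects. Every 1-morphism has both adjoints, so it acts on $\overline{\mathbf M}$ by an exact functor.

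**Notation.** Juxtaposition denotes horizontal composition and the action, and $\circ$ denotes vertical composition. The component of a 2-morphism $\alpha$ at an object $X$ is $\alpha_X$. Thus $(F\alpha)_X=F(\alpha_X)$ and $(\alpha F)_X=\alpha_{FX}$.

## 3. Proof of Theorem A

### 3.1. The apex

Call a 1-morphism *active* if it acts on $\mathbf M$ by a nonzero functor.

**Lemma 1.** *There is a two-sided cell $\mathcal J$, the apex of $\mathbf M$, such that all its members are active and every active indecomposable $F$ satisfies $F\le_J\mathcal J$.*

*Proof.* Choose $\mathtt j$ with $\mathbf M(\mathtt j)\ne0$. Among the finitely many active indecomposables in $\mathscr C(\mathtt j,\mathtt j)$, choose a $\le_J$-maximal one, $E$. Let $\mathcal J$ be its two-sided cell. Each $F\in\mathcal J$ is active, because $E$ is a summand of some $KFK'$.

Now let $F$ be any active indecomposable, and choose $X,Y$ with $EX\ne0$ and $FY\ne0$. By transitivity, $Y$ is a summand of some $KX$, and $X$ is a summand of some $K'FY$. So $EK'FK\in\mathscr C(\mathtt j,\mathtt j)$ has an active indecomposable summand $E'$. Then $E\le_J E'$ and $F\le_J E'$, and maximality gives $E'\in\mathcal J$. ∎

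Assume that $\mathcal J$ is strongly regular. Fix a left cell $\mathcal L\subseteq\mathcal J$, with $G$ and $\mathtt i$ as in Section 2, and put $m=m_{\mathcal L}$. Let $\mathscr D$ be the quotient of $\mathscr C$ by the 2-morphisms that act as zero on $\mathbf M$. It still acts on $\overline{\mathbf M}$, and it inherits all adjunctions.

**Lemma 2.** *The following hold in $\mathscr D$.*

(a) *Every object of $\mathbf N_{\mathcal L}$ is a direct sum of members of $\mathcal L$.*

(b) *If $F,H\in\mathcal L$ have the same target, then ${}^*HF$ is a direct sum of copies of $G$.*

(c) *$GG\cong G^{\oplus m}\cong{}^*GG$, and $m\ge1$.*

*Proof.* Inactive summands vanish in $\mathscr D$. An active indecomposable $K\ge_L\mathcal L$ lies in $\mathcal J$ by Lemma 1, and hence in $\mathcal L$ by incomparability. This proves (a).

Let $K$ be an active indecomposable summand of ${}^*HF$. Then $K\in\mathcal L$. Also $K^*\in\mathcal J$ is a summand of $F^*H$, so $K^*\in\mathcal L$. Thus $K\cong G$, proving (b).

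Taking $F=G$ and $H=G^*$ or $H=G$ gives $GG\cong G^{\oplus m}$ and ${}^*GG\cong G^{\oplus n}$ for some $n$. Here $n\ge1$, because $G$ is a summand of $G\,({}^*G)\,G$. Taking left adjoints gives $({}^*G)({}^*G)\cong({}^*G)^{\oplus m}$. The two bracketings of $({}^*G)({}^*G)G$ now give $mn=n^2$, so $m=n$. ∎

### 3.2. The key proposition

**Proposition 3.** *Suppose that $m\ne0$ in $\Bbbk$. Let $L\in\overline{\mathbf M}(\mathtt i)$ be simple, with $GL\ne0$. Then $\operatorname{Hom}(GL,L)=\Bbbk\,\epsilon_L$ for some 2-morphism $\epsilon:G\to\mathbb 1_{\mathtt i}$.*

*Proof.* Work in $\mathscr D$. The algebra $R=\operatorname{End}_{\mathscr D}(G)$ is local, so $R=\Bbbk\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal. Put
$$V=\operatorname{Hom}(GL,L),\qquad B=\{x_L: x\in R\}\subseteq\operatorname{End}(GL).$$
The space $V$ is a right $R$-module via $vx=v\circ x_L$.

Fix the isomorphisms of Lemma 2(c). A 2-morphism from $GG$ or ${}^*GG$ to $G$ is then a row of $m$ elements of $R$, which we call its *entries*. For $\alpha:G\to\mathbb 1_{\mathtt i}$ and $v\in V$, naturality gives
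$$\alpha_L\circ Gv=v\circ(\alpha G)_L. \tag{1}$$

**Step 1: choice of $\epsilon$.** For any $\alpha:G\to\mathbb 1_{\mathtt i}$,
$$\alpha_L\ne0\ \Longrightarrow\ \text{some entry of }G\alpha\text{ is invertible}. \tag{2}$$
Indeed, $\alpha_L$ is onto because $L$ is simple, so $(G\alpha)_L$ is onto. If all entries lay in $\mathfrak m$, we would have $GL=\mathfrak m\cdot GL$, and hence $GL=0$.

The maps $\alpha_L$ form an $R$-submodule of $V$. This submodule is nonzero, because the counit $G^{\oplus m}\cong{}^*GG\to\mathbb 1_{\mathtt i}$, evaluated at $L$, is adjoint to $\mathrm{id}_{GL}\ne0$. It therefore contains a nonzero element $e=\epsilon_L$ killed by $\mathfrak m$. Thus, for $x\in R$,
$$ex=0\iff x\in\mathfrak m. \tag{3}$$
By (2), there is $s:G\to GG$ with $G\epsilon\circ s=\mathrm{id}_G$.

**Step 2: description of $B$.** Adjunction gives a linear isomorphism
$$\theta:\operatorname{End}(GL)\xrightarrow{\ \sim\ }\operatorname{Hom}({}^*GGL,L)=V^{m}.$$
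It also identifies 2-morphisms $u:G\to GG$ with 2-morphisms ${}^*GG\to G$, that is, with rows $(u_1,\dots,u_m)\in R^m$. Naturality of the adjunction says that
$$\theta(Gv\circ u_L)=(vu_1,\dots,vu_m)\qquad(v\in V). \tag{4}$$
As $u$ varies, $Ge\circ u_L=(G\epsilon\circ u)_L$ runs through all of $B$, since $G\epsilon$ has the section $s$. Since $eR=\Bbbk e$, we get
$$\theta(B)=(\Bbbk e)^m,\qquad \dim B=m. \tag{5}$$

**Step 3: if $f\in V$ and $f\mathfrak m\subseteq\Bbbk e$, then $f\mathfrak m=0$.** For $v\in V$ put $\phi_v=Gv\circ s_L\in\operatorname{End}(GL)$. Note that $\phi_e=\mathrm{id}$.

Given $x\in R$, let $u=s\circ x-(xG)\circ s$. Naturality of $x$ gives $x_L\circ Gv=Gv\circ(xG)_L$, so
$$[\phi_v,x_L]=Gv\circ u_L .$$
For $v=e$ the left side vanishes, so all $u_j$ lie in $\mathfrak m$ by (4) and (3). For $v=f$, (4) and (5) then show that $[\phi_f,x_L]\in B$. Hence $\delta=[\phi_f,-]$ is a derivation of $B$.

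Write $\ell_b$ for left multiplication by $b$ on $B$. Then $\ell_{\delta(b)}=[\delta,\ell_b]$ has trace zero. On the other hand, if $\delta(b)=\kappa+z_L$ with $\kappa\in\Bbbk$ and $z\in\mathfrak m$, this trace is $m\kappa$. Since $m\ne0$ in $\Bbbk$, we get $\kappa=0$. Therefore $e\circ\delta(b)=0$ for every $b\in B$.

Put $y=(\epsilon G)\circ s\in R$. By (1), $e\circ\phi_v=vy$ for all $v\in V$. Taking $v=e$ gives $e=ey$, so $y$ is invertible by (3). For $x\in\mathfrak m$ we have $e\circ x_L=0$, and so
$$0=e\circ\delta(x_L)=e\circ\phi_f\circ x_L=fyx .$$
Thus $f\mathfrak m=fy\mathfrak m=0$.

**Step 4: $V=\Bbbk e$.** Suppose not. Then $V/\Bbbk e$ has a nonzero element killed by $\mathfrak m$. By Step 3, this gives $f\notin\Bbbk e$ with $f\mathfrak m=0$.

Let $w=G\epsilon-\epsilon G:GG\to G$. By (1),
$$v\circ w_L=v\circ Ge-e\circ Gv\qquad(v\in V).$$
This vanishes for $v=e$, so the entries of $w$ lie in $\mathfrak m$ by (3). It therefore vanishes for $v=f$:
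$$f\circ Ge-e\circ Gf=0. \tag{6}$$

The maps $e,f$ are linearly independent, and $L$ is simple with $\operatorname{End}(L)=\Bbbk$. Hence $(e,f):GL\to L\oplus L$ is onto. By exactness, so is $(Ge,Gf):GGL\to GL\oplus GL$. Now (6) forces $f=e=0$, a contradiction. ∎

### 3.3. The equivalence

Since $G^*$ is active, there is $Q\in\mathbf M(\mathtt i)$ with $G^*Q\ne0$. Choose a simple subobject $L\subseteq G^*Q$ in $\overline{\mathbf M}(\mathtt i)$. By adjunction there is a nonzero map $GL\to Q$. In particular, Proposition 3 applies to $L$.

Consider the morphism of 2-representations
$$\Phi:\mathbf N_{\mathcal L}\to\overline{\mathbf M},\qquad N\mapsto NL,\quad\alpha\mapsto\alpha_L .$$

**$\Phi$ is full.** By Lemma 2(a), it suffices to consider $F,H\in\mathcal L$ with the same target. Adjunction identifies the evaluation map $\operatorname{Hom}_{\mathscr D}(F,H)\to\operatorname{Hom}(FL,HL)$ with
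$$\operatorname{Hom}_{\mathscr D}({}^*HF,\mathbb 1_{\mathtt i})\to\operatorname{Hom}({}^*HFL,L).$$
The latter is onto by Lemma 2(b) and Proposition 3. It follows that each $FL$ with $F\in\mathcal L$ is zero or has a local endomorphism algebra.

**The essential image of $\Phi$ is $\mathbf M$.** Consider the morphisms of $\mathbf M$ that factor, in $\overline{\mathbf M}$, through some $NL$ with $N\in\mathbf N_{\mathcal L}$. They form an ideal, since $\mathbf N_{\mathcal L}$ is closed under direct sums and under the action.

This ideal is nonzero: it contains $P\twoheadrightarrow GL\to Q$, where $P$ is a projective cover of $GL$. Since $\mathbf M$ is simple transitive, it contains every identity. So every object of $\mathbf M$ is a summand of some $NL$. By Lemma 2(a) and Krull–Schmidt, every indecomposable of $\mathbf M$ is isomorphic to $FL$ for some $F\in\mathcal L$.

Conversely, fix one such $F$. Every $N\in\mathbf N_{\mathcal L}$ is a summand of some $KF$. So $NL$ is a summand of $K(FL)$, and lies in $\mathbf M$.

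**Conclusion.** The morphism $\Phi$ induces an equivalence $\mathbf N_{\mathcal L}/\ker\Phi\simeq\mathbf M$. Since $\mathbf M$ is simple transitive, $\ker\Phi$ is a maximal proper ideal. There is only one such ideal, so $\mathbf M\simeq\mathbf C_{\mathcal L}$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $\Gamma$ be cyclic of order $p$, write $m=pq$, and put $A=\Bbbk[t]/(t^q)$. Unadorned tensor products are over $\Bbbk$. To refute $(\ast)$ alone, one may take $A=\Bbbk$ throughout.

We use the standard fact that, for every $\Gamma$-module $W$, the module $\Bbbk\Gamma\otimes W$ with diagonal action is free.

**The 2-category.** Finite-dimensional $A$-bimodules with a commuting $\Gamma$-action form a monoidal category under $\otimes_A$, with $\Gamma$ acting diagonally. Put
$$\mathbb 1=A,\qquad G=A\otimes\Bbbk\Gamma\otimes A .$$
Both are cyclic modules over the local algebra $A\otimes\Bbbk\Gamma\otimes A$, so they are indecomposable. They have different dimensions. Moreover,
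$$GG\cong A\otimes(\Bbbk\Gamma\otimes A\otimes\Bbbk\Gamma)\otimes A\cong G^{\oplus m}.$$

The bimodule $A\otimes A$ is self-dual because $A$ is a symmetric algebra. The object $A\otimes\Bbbk\Gamma$ is self-dual because the regular representation is. Their product in either order is $G$, so $G$ is self-dual.

Hence the direct sums of copies of $\mathbb 1$ and $G$ form a rigid monoidal category. Its strictification is a weakly fiat 2-category $\mathscr C$ with one object. Explicitly, the 1-morphisms are words in objects, and the 2-morphisms are maps between the corresponding tensor products. For $A=\Bbbk$ the duality is the usual involutive one, so $\mathscr C$ is fiat.

The left, right and two-sided cells are $\{\mathbb 1\}$ and $\{G\}$. Thus $\mathscr C$ is strongly regular.

**Two simple transitive 2-representations.** Let $\Lambda$ be either $A$ or $A\otimes\Bbbk\Gamma$. Let each object $X$ of the monoidal category act on $\Lambda$-modules by $X\otimes_A-$, and each word by the composite functor. In the first case we forget $\Gamma$. In the second case $\Gamma$ acts diagonally.

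In both cases $G$ is exact, and it sends each nonzero module $Y$ to the nonzero free module $A\otimes\Bbbk\Gamma\otimes Y$. So finitely generated projective $\Lambda$-modules form a finitary 2-representation $\mathbf M_\Lambda$. It is transitive, since $\Lambda$ is local and is therefore the only indecomposable object.

Let $g$ be a nonzero morphism in $\mathbf M_\Lambda$. The image $G(\operatorname{im}g)$ and the cokernel $G(\operatorname{coker}g)$ of $Gg$ are free, and the image is nonzero. Hence the identity of a nonzero free module factors through $Gg$. So $g$ generates all of $\mathbf M_\Lambda$ as an ideal, and $\mathbf M_\Lambda$ is simple transitive.

**They are not both cell 2-representations.** The two are inequivalent, because their indecomposables have endomorphism algebras of dimensions $q$ and $pq$. The 1-morphism $G$ acts by a nonzero functor on both.

There are only two cell 2-representations, and $G$ acts as zero on $\mathbf C_{\{\mathbb 1\}}$. Indeed, the morphisms factoring through sums of copies of $G$ form a proper ideal of $\mathbf N_{\{\mathbb 1\}}$. So at most one of the two $\mathbf M_\Lambda$ is equivalent to a cell 2-representation. ∎

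**Where the earlier argument fails.** Take $A=\Bbbk$. Then $\mathbf M_{\Bbbk\Gamma}\simeq\mathbf N_{\{G\}}=\mathbf C_{\{G\}}$, and the extra 2-representation is the action on vector spaces.

The space $\operatorname{Hom}_{\mathscr C}(G,\mathbb 1)$ has dimension $1$. On $\Bbbk\Gamma$-modules, however, $G$ acts as tensoring with the free bimodule of rank one. So the natural transformations from this functor to the identity form a space of dimension $p$. This contradicts the surjectivity asserted in [Mac, Proposition 4.27], which is adapted from [MM3, Theorem 9] and underlies stage 3. The example also shows that [MM5, Theorem 18] needs a hypothesis in positive characteristic.

## 5. Two cases valid in every characteristic

### An apex containing an identity

If the strongly regular apex contains some $\mathbb 1_{\mathtt i}$, take $\mathcal L$ to be its left cell. Then $G=\mathbb 1_{\mathtt i}$ and $m_{\mathcal L}=1$, so Theorem A applies in every characteristic.

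This covers the truncated cyclotomic 2-Kac–Moody algebras, which are shown in [Mac, §5] to satisfy the hypotheses of $(\ast)$. Choose a maximal weight $\lambda$ with $\mathbf M(\lambda)\ne0$. By the commutation relations between the raising and lowering 1-morphisms $E_j$ and $F_i$, every indecomposable $\lambda\to\lambda$ is a summand of a word
$$F_{i_1}\cdots F_{i_k}E_{j_1}\cdots E_{j_k}\mathbb 1_\lambda .$$
By maximality of $\lambda$, such a word acts as zero if $k>0$. So $\mathbb 1_\lambda$ is the only active indecomposable $\lambda\to\lambda$, and the proof of Lemma 1 places it in the apex. Theorem A can therefore replace $(\ast)$ in the proof of [Mac, Theorem 5.8], in every characteristic.

### Projective bimodules

Consider the 2-categories $\mathscr C_{A,X}$ of [Mac, §3.2], built from identity bimodules and projective bimodules over basic self-injective algebras $A_{\mathtt i}$. The hypothesis on $m$ was used only in Step 3 of Proposition 3. It is therefore enough to check directly that $V\mathfrak m=0$.

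By the previous case we may assume that $G=A\iota\otimes\iota A$, where $\iota$ is a primitive idempotent of $A=A_{\mathtt i}$. Then $GG=A\iota\otimes\iota A\iota\otimes\iota A$. For $a\in\operatorname{rad}(\iota A\iota)$, define $\alpha:G\to\mathbb 1_{\mathtt i}$ and $\Delta:G\to GG$ by
$$\alpha(b\otimes c)=bac,\qquad\Delta(b\otimes c)=b\otimes\iota\otimes c .$$
As $a$ varies, the maps
$$(G\alpha)\circ\Delta:\ b\otimes c\mapsto b\otimes ac,\qquad(\alpha G)\circ\Delta:\ b\otimes c\mapsto ba\otimes c$$
generate $\mathfrak m$ as a right ideal.

The entries of $G\alpha$ have the form $b\otimes c\mapsto b\otimes a'ac$ with $a'\in\iota A\iota$, so they lie in $\mathfrak m$. By (2), $\alpha_L=0$. Hence $(G\alpha)_L=0$, and (1) gives $v\circ(\alpha G)_L=0$ for all $v\in V$. Thus $V\mathfrak m=0$, and we recover $(\ast)$ for $\mathscr C_{A,X}$ in every characteristic.

## References

[CM] A. Chan, V. Mazorchuk, *Diagrams and discrete extensions for finitary 2-representations*, arXiv:1601.00080.

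[CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.

[EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Mosc. Math. J. 4 (2004); arXiv:math/0301027.

[KMMZ] T. Kildetoft, M. Mackaay, V. Mazorchuk, J. Zimmermann, *Simple transitive 2-representations of small quotients of Soergel bimodules*, arXiv:1605.01373.

[Mac] J. Macpherson, *Extension of the 2-representation theory of finitary 2-categories to locally (graded) finitary 2-categories*, arXiv:2012.03863.

[Mi] V. Miemietz, *Categorification in representation theory*, arXiv:2608.19830.

[MM1] V. Mazorchuk, V. Miemietz, *Cell 2-representations of finitary 2-categories*, Compos. Math. 147 (2011); arXiv:1011.3322.

[MM3] V. Mazorchuk, V. Miemietz, *Endomorphisms of cell 2-representations*, Int. Math. Res. Not. (2016); arXiv:1207.6236. Theorem numbers are as cited in [Mac].

[MM5] V. Mazorchuk, V. Miemietz, *Transitive 2-representations of finitary 2-categories*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1404.7589.

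[MM6] V. Mazorchuk, V. Miemietz, *Isotypic faithful 2-representations of $\mathcal J$-simple fiat 2-categories*, Math. Z. 282 (2016); arXiv:1408.6102.

[MMMT] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer, *Simple transitive 2-representations via (co)algebra 1-morphisms*, arXiv:1612.06325.

[MMMTZ] M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer, X. Zhang, *Finitary birepresentations of finitary bicategories*, arXiv:2008.01658.

[MMMZ] M. Mackaay, V. Mazorchuk, V. Miemietz, X. Zhang, *Analogues of centralizer subalgebras for fiat 2-categories and their 2-representations*, arXiv:1802.02078.
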